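# Poisson statistics in the addition spectra of coupled systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ electrons shared by $K$ capacitively coupled metallic grains, with ground state energy $E(N)$. For independent grains, the inverse compressibility $\chi_N=E(N+1)-2E(N)+E(N-1)$ is known to become exponentially distributed as $K\to\infty$. We determine the limit for short-range couplings of arbitrary strength and geometry. The spacings of the Coulomb blockade peaks, normalized to mean 1, always have the limiting density $e^{-x}$. The distribution of $\chi_N$ approaches an explicit law that depends on the couplings only through the frequencies with which electrons enter in bunches of size $1,2,3,\ldots$. This law is exponential for chains, whereas for branched networks it can give positive mass to negative values.

## I. Motivation

The addition spectrum of a quantum dot records how its ground state energy changes as electrons are added. Measured spacings fluctuate [1], and in large dots electrons sometimes enter in bunches [2]. A simple model of a large dot consists of $K$ grains with a symmetric positive-definite capacitance matrix $C$. Putting $W=C^{-1}$, one has

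$$E(N)=\min\Big\{\tfrac12\,\mathbf n^TW\mathbf n:\ \sum_i n_i=N\Big\},\qquad \chi_N=E(N+1)-2E(N)+E(N-1),\tag{1}$$

where $n_i$ is the number of electrons on grain $i$.

For diagonal $C$, Avishai, Berend and Berkovits [3] found the distribution of $(\chi_N)$ and proved that, after normalization, it tends to $\mathrm{Exp}(1)$ as $K\to\infty$. They then studied coupled grains numerically [4]. For general $C$, Avishai, Berend and Bromberg [5] proved that the distribution exists, is piecewise polynomial and can be computed. To our knowledge, its behavior for large $K$ has remained unknown in the presence of coupling.

Coupling introduces new phenomena. An added electron may rearrange the others [5], and repulsion alone can bind electrons into pairs or triples [6,7]. For the unscreened Coulomb interaction, simulations of a related model give non-Poissonian statistics [8].

Here we find the large-$K$ limit for summable interactions, assuming neither weak coupling nor randomness of $C$. Theorem 1 adds a concavity property to the description in [5]. The main results are Theorem 2, which gives the Poisson law for peak spacings, and Theorem 3, which gives the limit law of $\chi_N$.

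The proofs do not require decay of correlations. Volume estimates show that the low-lying excitations are separated two-level systems. Invariance under small random fields makes their energies a mixed Poisson process, and the Brunn–Minkowski inequality forces the mixture to be trivial. The first step is modeled on the Wegner and Minami estimates for random operators [9]. The second uses Dobrushin's random displacement argument [10], in the spirit of the invariance approach to spin glasses [11].

## II. Formalism

Let $K\ge2$. Denote by $\mathbf e_i$ the unit vectors and by $\mathbf 1$ their sum, and put

$$\mathbf b=C\mathbf 1,\qquad s=\sum_i b_i,\qquad Q(v)=\sum_i v_i .$$

As in [5], we assume throughout that **the row sums $b_i$ are positive and linearly independent over $\mathbb Q$**.

A minimizer in (1) lies within bounded distance of $N\mathbf b/s$, and $E(N)=N^2/2s+O(1)$ for fixed $C$. Hence the constraints $n_i\ge0$ are irrelevant for large $N$. We drop them, minimize over $\mathbb Z^K$, and allow all $N\in\mathbb Z$.

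**Definition 1.** A real sequence is *asymptotically $F$-distributed* if the empirical distributions of its initial segments converge weakly to $F$.

**Definition 2.** Let $d_N$ be the length of the interval of gate voltages $\mu$ for which $N$ minimizes $N'\mapsto E(N')-\mu N'$. Call $N$ *stable* if $d_N>0$. In that case $d_N$ is a *peak spacing*, and the distance from $N$ to the next stable integer is its *bunch size*. Let $\lambda_m^{(K)}$ be the density in $\mathbb N$ of the stable integers with bunch size $m$.

If $E$ is convex, as it is for independent grains, then $d_N=\chi_N$.

**Definition 3.** A sequence of matrices $C$, with $K\to\infty$, is *admissible* if there are a constant $B$ and a non-decreasing function $\psi:(0,\infty)\to(0,B]$, with $\psi(0+)=0$, such that

$$C\le BI,\qquad s\ge K/B,\qquad \sum_{j\ne i}\min(|W_{ij}|,x)\le\psi(x)\quad\text{for all } i\text{ and }x>0.\tag{2}$$

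The random diagonal matrices of [3] are almost surely admissible. The last condition in (2) holds for grains at points of $\mathbb Z^d$ with $|W_{ij}|=O(|i-j|^{-d-\alpha})$, $\alpha>0$.

Networks of bounded degree $\Delta$, with $C_{ij}\le0$ for $i\ne j$, $b_i\ge b>0$ and $C_{ii}\le c$, are also admissible. Indeed, $W=c^{-1}\sum_{k\ge0}(I-C/c)^k$, so the sum in (2) is at most $1/b$, and at most $(\Delta+1)^kx+(1-b/c)^k/b$ for every $k$. The ratio $c/b$ may be arbitrarily large.

The limit law is described by an optimization problem. Let $\boldsymbol\lambda=(\lambda_m)_{m\ge1}$ be non-negative numbers satisfying

$$\kappa:=\sum_m m\lambda_m<\infty,\qquad \gcd\{m:\lambda_m>0\}=1.\tag{3}$$

Let $\{(t_a,m_a)\}$ be a Poisson process on $\mathbb R\times\mathbb N$ with intensity $\lambda_m\,dt$ on $\mathbb R\times\{m\}$. Each point represents a level which holds either $m_a$ electrons or none, and which is initially full if $t_a<0$.

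**Problem 1.** Given $k\in\mathbb Z$, minimize $\sum_{a\in S}m_a|t_a|$ over the finite sets $S$ with $\sum_{a\in S}m_a\,\mathrm{sgn}\,t_a=k$.

Denote the infimum by $\mathcal U_k$. It is almost surely finite by (3). Put

$$\mathcal X_k=\mathcal U_{k+1}-2\mathcal U_k+\mathcal U_{k-1},\qquad J(t)=\sum_{0<t_a\le t}m_a,$$

$$F_{\boldsymbol\lambda}(x)=\frac1\kappa\,\mathbb E\,\big|\{1\le k\le J(1):\mathcal X_k\le x\}\big|.\tag{4}$$

**Lemma 1.** *Almost surely:*

1. *For $t\ge0$ different from all $t_a$, the unique minimizer of $\mathcal U_k-tk$ is $k=J(t)$. Moreover, $\mathcal U_{J(t)}/J(t)^2\to1/(2\kappa)$ as $t\to\infty$.*
2. *If $(t_1,m_1)$ is the first point to the right of $0$, then $\min_{k\ge1}\mathcal U_k/k=t_1$, attained only at $k=m_1$.*

**Proof.** Subtracting $tk$ changes the cost of level $a$ to $m_a(t_a-t)\,\mathrm{sgn}\,t_a$, which is negative exactly when $0<t_a<t$. For $t=t_1$, one cost vanishes and the others are positive. Finally, $J(t)\sim\kappa t$ by the law of large numbers, so $\mathcal U_{J(t)}=\int_0^t x\,dJ(x)\sim\kappa t^2/2$. ∎

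We can now state the results. By [5], the sequence $(s\chi_N)$ has an asymptotic distribution, which we denote by $F_K$.

**Theorem 1.** *The distribution $F_K$ has mean 1, and its support ends at $x^*=s\min\{v^TWv: v\in\mathbb Z^K,\ Q(v)=1\}$. The function $(1-F_K)^{1/(K-1)}$ is concave on $(-\infty,x^*)$. In particular, $F_K$ can have an atom only at $x^*$.*

**Theorem 2.** *For every admissible sequence, the asymptotic distribution of the peak spacings, normalized to mean 1, converges to $\mathrm{Exp}(1)$ as $K\to\infty$.*

**Theorem 3.** *Consider an admissible sequence for which $\lambda_m^{(K)}\to\lambda_m$ for every $m$, as can always be arranged by passing to a subsequence. Then (3) holds, $\kappa\le1$, and*

$$F_K\longrightarrow F_{\boldsymbol\lambda}\quad\text{weakly}.$$

*The joint distribution of $(s\chi_N,\ldots,s\chi_{N+l})$ converges likewise, with $(\mathcal X_k,\ldots,\mathcal X_{k+l})$ replacing $\mathcal X_k$ in (4).*

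**Corollary.**

1. *The limit in Theorem 3 is exponential if $\lambda_m=0$ for all $m\ge2$. Otherwise it gives positive mass to $(-\infty,0)$.*
2. *For admissible chains, that is, tridiagonal $C$ with $C_{i,i+1}<0$, we have $F_K\to\mathrm{Exp}(1)$.*
3. *There are admissible networks of maximal degree 3, with $C_{ij}\le0$ for $i\ne j$, for which $\lambda_2>0$.*

**Remark.** Theorem 2 contains the limit theorem of [3]. The condition $\psi(0+)=0$ cannot be omitted. Adding $\mathbf 1\mathbf 1^T/K$ to an admissible diagonal $W$ preserves all the other conditions. However, it adds $1/K$ to every spacing, so the normalized spacings stay away from 0.

**Remark.** For finite $K$ one has $\sum_m m\lambda_m^{(K)}=1$. Thus $\kappa<1$ would mean that bunches of diverging size carry a positive fraction of the charge, as avalanches do in mean-field spin glasses [12]. We do not know whether this occurs for admissible sequences. Theorem 3 covers both possibilities.

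The proofs use the following form of the Brunn–Minkowski inequality [13].

**(BM)** If $Z\subset\mathbb R^d\times\mathbb R$ is convex with bounded sections $Z_t$, then $(\mathrm{vol}\,Z_t)^{1/d}$ is concave where $Z_t\ne\emptyset$. In particular, $\mathrm{vol}\,Z_t$ is log-concave.

For a field $\phi\in\mathbb R^K$ and an excitation $v\in\mathbb Z^K$, put

$$\epsilon_v(\phi)=s\big(\tfrac12v^TWv-\phi\cdot v\big),\qquad U_k=\min_{Q(v)=k}\epsilon_v,\qquad X_k=U_{k+1}-2U_k+U_{k-1}.$$

Then

$$\begin{gathered}\epsilon_{v+w}=\epsilon_v+\epsilon_w+s\,v^TWw,\qquad \epsilon_v(\phi+\xi/s)=\epsilon_v(\phi)-\xi\cdot v,\\ \epsilon_v(\phi-Ww)=\epsilon_{v+w}(\phi)-\epsilon_w(\phi).\end{gathered}\tag{5}$$

Given $0\le M\le\infty$, call $v$ *allowed* if $|Q(v)|\le M$. Define the convex set

$$\Omega_M=\{\phi:\epsilon_v(\phi)\ge0\text{ for all allowed }v\}.$$

For $M\ge1$ it is bounded, and $\mathbb P_M$ denotes the uniform distribution on it. The set $\Omega_\infty$ is the Voronoi cell of the lattice $W\mathbb Z^K$ for the form $\phi^TC\phi$. Thus $\nu(\Omega_\infty)=1$, where $\nu$ is Lebesgue measure divided by $\det W$. (Lines crossing such tilings were studied, for algorithmic purposes, in [14].)

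Similarly, $P=\Omega_0\cap\mathbf b^\perp$ is the Voronoi cell in $\mathbf b^\perp$ of $\Gamma=\{Wv:Q(v)=0\}$. Let $\mathbb P_0$ be the uniform distribution on $P$. The points of $\Omega_0$ are $y+\mu\mathbf 1/s$, with $y\in P$ and $\mu\in\mathbb R$. Since $\mathbf b\cdot Wv=Q(v)$, those with $0\le\mu<1$ form a fundamental domain for $W\mathbb Z^K$. Hence

$$\nu|_{\Omega_0}=\mathbb P_0(dy)\,d\mu.\tag{6}$$

**Lemma 2.** *Let $A$ be positive semi-definite, $1\le M\le\infty$ and $\omega=\nu(\Omega_M)$.*

1. *If $A<W$, then $\mathbb P_\infty(\epsilon_v\ge\frac s2v^TAv\text{ for all }v)=\det(I-CA)$.*
2. *If $\mathrm{tr}\,CA\le\frac12$ and $0\le t\le1$, then $\mathbb P_M(\epsilon_v\ge\frac{ts}2v^TAv\text{ for all allowed }v)\ge(2\omega)^{-t}$.*
3. *Let $C\le BI$, $i\ne j$, and let $z,z'\in\mathbb Z^2$ be linearly independent. The $\mathbb P_M$-probability that there exist allowed $v,v'$ with $(v_i,v_j)=z$, $(v'_i,v'_j)=z'$ and $\epsilon_v,\epsilon_{v'}\le R$ is at most $32B^2\omega R^2/s^2$.*

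**Proof.** The event in part 1 is the Voronoi cell associated with $W-A$, whose volume is $\det(W-A)$.

For part 2, let $g(t)$ be the $\nu$-measure of the set of all $\phi\in\mathbb R^K$ satisfying the stated inequalities, now for any real $t$. By (BM), $g$ is log-concave. Also $g(0)=\omega$ and $g(1)\ge\det(I-CA)\ge\frac12$. This proves part 2, and also gives $g(-1)\le2\omega^2$.

For part 3, take $A=(\mathbf e_i\mathbf e_i^T+\mathbf e_j\mathbf e_j^T)/(4B)$. The set defining $g(-1)$ contains the sum of $\Omega_M$ and a centered square of side $1/(4B)$ in the coordinates $i,j$. Hence the projection of $\Omega_M$ along these coordinates has volume at most $32B^2\omega^2\det W$.

On each fiber, the minimum of $\epsilon_v$ over the allowed $v$ with $(v_i,v_j)=z$ is an affine function with gradient $-sz$, and similarly for $z'$. The region where both lie in $[0,R]$ has area at most $R^2/s^2$. Now apply Fubini's theorem. ∎

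From now on, except in the proof of Theorem 1, we consider an admissible sequence. "With high probability" means with probability tending to 1 as $K\to\infty$. Random errors $o(1)$ tend to 0 in probability.

Put $\eta=\psi(1/K)^{1/2}$, so that $\eta\to0$. *Link* distinct grains $i,j$ if $|W_{ij}|>\eta/K$. By (2), for large $K$ each grain has at most $\eta K$ links.

A non-zero vector is *elementary* if its support is connected. Every vector is the sum of its elementary *components*. Two vectors are *separated* if their supports are disjoint and not linked, and then

$$|s\,v^TWw|\le B\eta\,\|v\|^2\|w\|^2.\tag{7}$$

Let $\mathcal S_R$ be the set of non-zero allowed $v$ with $\epsilon_v\le R$.

**Lemma 3.** *Let $M=M_K\to\infty$, where $M=\infty$ is permitted, and let $\nu(\Omega_M)$ be bounded. Under $\mathbb P_M$, for each fixed $R>0$:*

1. *If $\xi$ is independent of $\phi$ and $\|\xi\|^2/K$ is tight, there is a tight sequence of random variables $L$ such that*
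$$\|v\|^2+Q(v)^2+(\xi\cdot v)^2\le L\,\epsilon_v\quad\text{for all allowed }v.\tag{8}$$
2. *The cardinality of $\mathcal S_R$ is tight. For large $K$, no two elements of $\mathcal S_R$ are parallel.*
3. *With high probability, distinct elementary vectors in $\mathcal S_R$ are separated, and all components of vectors in $\mathcal S_R$ belong to $\mathcal S_{R+1}$.*

**Proof.** For part 1, condition on $\xi$ and apply Lemma 2.2 with small $t$ and

$$A=\frac{I+\mathbf 1\mathbf 1^T+\xi\xi^T}{2B(2K+\|\xi\|^2)}.$$

Next apply Lemma 2.2 with $A=\mathbf e_i\mathbf e_i^T/(2B)$ and $t=8BR/s$. It shows that grain $i$ belongs to the support of an element of $\mathcal S_R$ with probability $O(1/K)$. The union of these supports therefore has bounded expected size. Together with (8), this makes $|\mathcal S_R|$ tight.

If $v=az$ is allowed, with $z\in\mathbb Z^K\setminus\{0\}$ and an integer $a\ge2$, then $\epsilon_v=a\epsilon_z+\binom a2s\,z^TWz\ge s/B$. Also $\epsilon_v+\epsilon_{-v}\ge s/B$ for $v\ne0$. Since $s\to\infty$, part 2 follows.

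Suppose that $v,v'\in\mathcal S_R$ are distinct, elementary and not separated. The union of their supports is connected. As they are not parallel, $v_iv'_j\ne v_jv'_i$ on some link $(i,j)$. There are at most $\eta K^2$ links, and on $\{L\le L_0\}$ the four coordinates have boundedly many possible values. By Lemma 2.3, the probability is at most $\mathbb P_M(L>L_0)+O(\eta)$ for each fixed $L_0$. It therefore tends to 0.

Finally, the components of $v\in\mathcal S_R$ have $|Q|\le\|v\|^2\le LR$. With high probability they are allowed, and so have non-negative energies. By (5) and (7), these energies add up to $\epsilon_v+o(1)$. ∎

The next lemma shows that even strong coupling does not eliminate the small charged excitations.

**Lemma 4.** *For each prime $p$ there are $R,c>0$ such that, for large $K$,*

$$\mathbb P_\infty\big(\exists v:\ \epsilon_v\le R,\ \|v\|^2\le R,\ p\nmid Q(v)\big)\ge c.$$

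**Proof.** All constants below are independent of $K$ and $i$. By (2), $\sum_{j\ne i}|W_{ij}|\le B$, so $\mathrm{diag}\,W\le W+BI\le(1+B^2)W$. Inverting gives

$$K/B\le s\le(1+B^2)\sum_i1/W_{ii}.$$

Since $1/W_{ii}\le B$, at least $c_1K$ grains satisfy $W_{ii}\le B_1$, for some $c_1,B_1>0$. Fix such a grain $i$.

Put $a=1/(4B)$ and $\ell=\lceil4B_1/a\rceil$. Call a pair $j\ne k$ a *strong bond* if $|W_{jk}|\ge a/(2\ell+2)$. Each grain has boundedly many strong bonds. Hence the set $\mathcal N_i$ of grains within $\ell+1$ strong bonds of $i$ has bounded size. Define

$$a_j=\begin{cases}a,&j\in\mathcal N_i,\\ \min\big(a,\ (2\ell+2)\sum_{k\in\mathcal N_i}|W_{jk}|\big),&j\notin\mathcal N_i,\end{cases}\qquad A=\mathrm{diag}(a_j)+\frac{W\mathbf e_i\mathbf e_i^TW}{4W_{ii}}.$$

Then $A\le W/2$, and $\mathrm{tr}\,CA\le B\sum_ja_j+\frac14$ is bounded. The event $\mathcal G$ of Lemma 2.1 thus has probability at least $4^{-\mathrm{tr}\,CA}\ge c_2>0$.

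Let $\phi\in\mathcal G$ and $0\le x\le1$, and suppose that $w$ is the unique minimizer of $\epsilon_w(\phi+xW\mathbf e_i)$. We claim that $w$ is supported in $\mathcal N_i$ and $\|w\|^2\le\ell$.

Put $h=w^TW\mathbf e_i$. Comparison with the zero vector gives $\frac12w^TAw\le|h|$, so

$$\sum_ja_jw_j^2\le2|h|-\frac{h^2}{4W_{ii}}\le4W_{ii}.$$

Hence $\sum_{j\in\mathcal N_i}w_j^2\le\ell$. It follows that the strong-bond cluster $S$ of $i$ in $\{i\}\cup\mathrm{supp}\,w$ lies in $\mathcal N_i$.

Write $w=w'+w''$, where $w'$ is the restriction of $w$ to $S$. For $j\in\mathrm{supp}\,w''$,

$$\big|(W(w'-x\mathbf e_i))_j\big|\le(\ell+1)\max_{k\in S}|W_{jk}|\le a_j/2.$$

Therefore

$$(\epsilon_w-\epsilon_{w'})(\phi+xW\mathbf e_i)=\epsilon_{w''}(\phi)+s\,w''^TW(w'-x\mathbf e_i)\ge\frac s2\sum_ja_j\big((w''_j)^2-|w''_j|\big)\ge0.$$

Uniqueness gives $w=w'$, which proves the claim.

Let $w^{(l)}$ be the almost surely unique minimizer for $x=l/K$. Then $w^{(0)}=0$ and $w^{(K)}=\mathbf e_i$, so some increment $v=w^{(l+1)}-w^{(l)}$ has $p\nmid Q(v)$. On $\mathcal G$, this increment belongs to

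$$\mathcal F_i=\{v:\ \mathrm{supp}\,v\subset\mathcal N_i,\ \|v\|^2\le4\ell,\ p\nmid Q(v)\}.$$

At the point $\phi_l=\phi+(l/K)W\mathbf e_i-Ww^{(l)}$ it satisfies $\epsilon_v(\phi_l)\le(s/K)\,v^TW\mathbf e_i\le R$, for a suitable constant $R\ge4\ell$.

For each fixed $l$, the point $\phi_l$ is uniform in $\Omega_\infty$, being a translate of $\phi$ reduced modulo the lattice. A union bound over $l$ gives

$$\sum_{v\in\mathcal F_i}\mathbb P_\infty(\epsilon_v\le R)\ge c_2/K.$$

Let $Z=|\mathcal S_R\cap\bigcup_i\mathcal F_i|$. Each vector belongs to boundedly many $\mathcal F_i$, so $\mathbb EZ\ge c_3>0$. The union has $O(K)$ elements, so $\mathbb EZ(Z-1)=O(1)$ by Lemmas 2.3 and 3.2. The inequality $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$ finishes the proof. ∎

To each elementary $v$ with $Q(v)\ne0$ attach the *threshold* $t_v=\epsilon_v/Q(v)$ and the *mark* $(m,r)=(|Q(v)|,\|v\|^2)$. The resulting points form a point process $\Pi_K(\phi)$ on $\mathbb R\times\mathbb N^2$.

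**Proposition 1.** *Let $M$ be as in Lemma 3, and suppose that $\nu(\Omega_{M/2}\setminus\Omega_M)\to0$. Every subsequence has a further subsequence along which, under $\mathbb P_M$:*

1. *$\Pi_K$ converges in distribution to a Poisson process with intensities $\lambda_{m,r}\,dt$.*
2. *The numbers $\lambda_m=\sum_r\lambda_{m,r}$ satisfy (3), and $(U_k)_{k\in\mathbb Z}$ converges in distribution to $(\mathcal U_k)_{k\in\mathbb Z}$.*

**Proof.** By Lemma 3.2, we may assume that $\Pi_K$ converges to a locally finite point process $\Pi$.

*Step 1: invariance.* Fix $\tau\in\mathbb R$ and $\sigma\ge0$. Let $\xi=\tau\mathbf 1+\sigma\mathbf g$, where $\mathbf g$ is an independent standard Gaussian vector. Let $w$ minimize $\epsilon_w(\phi)-\xi\cdot w$ among allowed vectors, and put

$$\phi'=\phi+\xi/s-Ww.$$

By (8), $|\xi\cdot v|\le(\epsilon_v+L)/2$. Thus, for allowed $v$,

$$\epsilon_v-\xi\cdot v\le R\quad\Longrightarrow\quad\epsilon_v\le2R+L.\tag{9}$$

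In particular, $\epsilon_w\le L$ and $|Q(w)|\le L$. With high probability $|Q(w)|\le M/2$, and then $\phi'\in\Omega_{M/2}$ by (5).

On this event, for fixed $\xi$, the map $\phi\mapsto\phi'$ is a piecewise translation. It is injective off a null set. Indeed, two preimages have the form $\phi$ and $\phi-Wz$, with $z$ allowed. Both lie in $\Omega_M$, and $\epsilon_{-z}(\phi-Wz)=-\epsilon_z(\phi)$, so $\epsilon_z(\phi)=0$. Since $\nu(\Omega_{M/2}\setminus\Omega_M)\to0$, the law of $\phi'$ is within $o(1)$ of $\mathbb P_M$ in total variation.

Let $f\ge0$ be continuous with compact support. An elementary $v'$ contributing to $\int f\,d\Pi_K(\phi')$ has bounded charge and satisfies $\epsilon_{v'}(\phi')\le R$, where $R$ depends only on $f$. By (5) and (9), both $w$ and $w+v'$ belong to $\mathcal S_{2R+L}\cup\{0\}$.

Fix $R'$ and work on $\{2R+L+1\le R'\}$. By Lemma 3.3, with high probability both vectors are sums of distinct members of one separated family, namely the elementary vectors of $\mathcal S_{R'}$. Their difference $v'$ has connected support. Hence $v'=\pm v$ for a single member $v$ of the family, with the minus sign exactly when $v$ is a component of $w$.

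Conversely, for every charged member $v$ and this choice of sign, (5) and (7) give

$$t_{\pm v}(\phi')=t_v(\phi)-\frac{\xi\cdot v}{Q(v)}+o(1).$$

The supports are disjoint. Thus, given $\phi$, the displacements $\xi\cdot v/Q(v)$ are independent Gaussians with mean $\tau$ and variance $\sigma^2r/m^2$. Let $K\to\infty$, and then $R'\to\infty$ through continuity values. With $\zeta$ standard Gaussian, we obtain

$$\mathbb E\,e^{-\int f\,d\Pi}=\mathbb E\prod_{(t,m,r)\in\Pi}\mathbb E_\zeta\,e^{-f(t-\tau-\sigma\sqrt r\,\zeta/m,\;m,\;r)}.\tag{10}$$

*Step 2: $\Pi$ is mixed Poisson.* Taking $\sigma=0$ shows that $\Pi$ is stationary. By the ergodic theorem, the points with mark $(m,r)$ have an asymptotic density $\Lambda_{m,r}\in[0,\infty]$.

Now let $\sigma\to\infty$ in (10). The factors tend to 1 uniformly. A centered Gaussian density is a mixture of uniform densities on symmetric intervals, so the sum of the deviations of the factors from 1 converges. This gives

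$$\mathbb E\,e^{-\int f\,d\Pi}=\mathbb E\exp\Big(-\sum_{m,r}\Lambda_{m,r}\int(1-e^{-f(t,m,r)})\,dt\Big).$$

Local finiteness of $\Pi$ forces $\Lambda_{m,r}<\infty$ almost surely.

*Step 3: the intensities are constant.* For large $K$, the absence of points with mark $(m,r)$ in $(-t,t)$ means that $\epsilon_v(\phi)\ge mt$ for all elementary $v$ with that mark. These inequalities are affine in $(\phi,t)$. By (BM), the probability of this event is log-concave in $t\ge0$, and so is its limit $\mathbb Ee^{-2t\Lambda_{m,r}}$. Hence

$$\big(\mathbb Ee^{-\Lambda_{m,r}}\big)^2\ge\mathbb Ee^{-2\Lambda_{m,r}}.$$

Thus $e^{-\Lambda_{m,r}}$ has variance zero, which proves part 1.

*Step 4: the energies.* We have $\mathbb P_M\ge\mathbb P_\infty/\nu(\Omega_M)$. Moreover, the vector in Lemma 4 has a component whose charge is not divisible by $p$. Hence, for each prime $p$, some $m$ with $p\nmid m$ has $\lambda_m>0$. This is the gcd condition.

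Let $\mathcal U_k^{(n)}$ be the value of Problem 1 when only points with $r\le n$ may be used. On $\{LR\le n\}$ we have, with high probability,

$$\min(U_k,R)=\min\big(\mathcal U_k^{(n)}(\Pi_K),R\big)+o(1).$$

For one inequality, split a minimizer of $U_k$ into components and discard the neutral ones, whose energies are non-negative. For the other, add the vectors of a feasible set of cost at most $R$, using Lemma 3 and (7).

The functional $\min(\mathcal U_k^{(n)},R)$ is continuous at configurations with no point at $t=0$, and $\mathcal U_k^{(n)}\downarrow\mathcal U_k$. Letting $K$, $n$ and $R$ tend to infinity in this order proves the joint convergence of the $U_k$.

Finally, (8) gives $U_k\ge k^2/L$ for $|k|\le M$. Hence $\mathcal U_k\ge k^2/L'$ for all $k$, with $L'$ almost surely finite. A finite set of points in $(0,t]$ with total charge $k$ shows that $\mathcal U_k\le kt$. Thus $J(t)\le L't$ for all $t$, and $\kappa<\infty$ by the law of large numbers. ∎

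**Proof of Theorem 1.** Let $\mathbf n$ be optimal for $N$, and put $y_N=N\mathbf 1/s-W\mathbf n$. Then $y_N\in P$ and

$$U_k(y_N)=s\big(E(N+k)-E(N)\big)-Nk,\qquad X_k(y_N)=s\chi_{N+k}.\tag{11}$$

Modulo $\Gamma$, the sequence $(y_N)$ is an orbit of the rotation by $\sum_{i<K}(b_i/s)\,W(\mathbf e_i-\mathbf e_K)$. The numbers $1,b_1/s,\ldots,b_{K-1}/s$ are independent over $\mathbb Q$. As in [3,5], Weyl's theorem [15] shows that the orbit is uniformly distributed.

The $X_k$ are continuous on $P$. Thus $F_K$ is the law of $X_0$ under $\mathbb P_0$, and the same holds for joint distributions. In particular, $(X_k)$ is stationary under $\mathbb P_0$. Summing $s\chi_N$ telescopically gives $\mathbb E_0X_0=1$.

Each $U_k$ is a minimum of affine functions, and $U_0=0$ on $P$. Therefore $X_0=U_1+U_{-1}$ is concave and even on the symmetric polytope $P$. Its maximum is $X_0(0)=x^*$. Apply (BM) to the sets $\{y\in P:X_0(y)>x\}$. ∎

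**Proof of Theorem 2.** Put

$$T_\pm=\min_{k\ge1}U_{\pm k}/k,\qquad D=T_++T_-,$$

and let $\mathsf m$ be the largest $k$ attaining $T_+$. By (11), $sd_N=D(y_N)^+$, and a stable $N$ has bunch size $\mathsf m(y_N)$. The relevant subsets of $P$ are defined by finitely many affine inequalities. Hence the spacings $sd_N$ are distributed as $D$ conditioned on $D>0$, and

$$\lambda_m^{(K)}=\mathbb P_0(D>0,\ \mathsf m=m).$$

The point $y+\mu\mathbf 1/s$ lies in $\Omega_\infty$ exactly when $-T_-(y)\le\mu\le T_+(y)$, and there $T_+$ takes the value $T_+(y)-\mu$. By (6), for $t\ge0$,

$$\mathbb P_\infty(T_+>t,\ \mathsf m=m)=\mathbb E_0[(D-t)^+;\ \mathsf m=m],\qquad\mathbb E_0D^+=1.\tag{12}$$

Take a subsequence as in Proposition 1 with $M=\infty$, and put $\lambda=\sum_m\lambda_m\in(0,\infty)$. Since $U_k/k\ge k/L$ and $U_1$ is tight, $\mathsf m$ is tight. By Lemma 1.2, $(T_+,\mathsf m)$ converges in distribution to $(t_1,m_1)$.

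The first expression in (12) therefore tends to $(\lambda_m/\lambda)e^{-\lambda t}$, and $\mathbb E_0(D-t)^+\to e^{-\lambda t}$. These functions of $t$ are convex, so their derivatives converge too:

$$\mathbb P_0(D>t,\ \mathsf m=m)\to\lambda_me^{-\lambda t},\qquad\mathbb P_0(D>t)\to\lambda e^{-\lambda t}\qquad(t>0).$$

It remains to exclude an accumulation of very small spacings. Since $D$ is concave, (BM) gives

$$\mathbb P_0(D>0)\le\frac{\mathbb P_0(D>t)^2}{\mathbb P_0(D>2t)}\to\lambda.$$

Consequently,

$$\mathbb P_0(D>0)\to\lambda,\qquad\lambda_m^{(K)}\to\lambda_m.\tag{13}$$

The conditional law of $D$ thus tends to $\mathrm{Exp}(\lambda)$, and its mean $1/\mathbb P_0(D>0)$ tends to $1/\lambda$. After normalization the limit is $\mathrm{Exp}(1)$, whichever subsequence was chosen. ∎

**Proof of Theorem 3.** It suffices to prove the claim along a further subsequence of any given subsequence. Apply Proposition 1 with $M=\infty$. By (13), its intensities are the given $\lambda_m$, so (3) holds.

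Lemma 2.1 with $A=\gamma\mathbf 1\mathbf 1^T/s$, $0<\gamma<1$, gives

$$\mathbb P_\infty(U_k\ge\gamma k^2/2\text{ for all }k)=1-\gamma.$$

The corresponding event for $\mathcal U$ therefore has positive probability. Lemma 1.1 yields $\gamma\le1/\kappa$, and so $\kappa\le1$.

We must now pass from $\mathbb P_\infty$, which samples only stable $N$, to $\mathbb P_0$, which samples all $N$.

*Step 1: tightness.* Under $\mathbb P_\infty$ the variables $X_0$ are tight. Since $D\le X_0$ on $P$, there is a $t\ge1$ such that, for large $K$,

$$\tfrac12\le\mathbb P_\infty(X_0\le t)=\mathbb E_0[D^+;\ X_0\le t]\le t\,\mathbb P_0(0<X_0\le t).$$

By the log-concavity of $1-F_K$,

$$1-F_K(x)\le\Big(1-\frac1{2t}\Big)^{x/t},\qquad x\ge t.\tag{14}$$

Thus $X_0^+$ is uniformly integrable under $\mathbb P_0$, and $\mathbb E_0|X_0|=2\mathbb E_0X_0^+-1$ is bounded. Along a subsequence, $(X_k)$ converges under $\mathbb P_0$ to a stationary integrable sequence $\tilde X$.

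*Step 2: the limit near a minimum.* For a real sequence $X$, let $Y_k(X)$ be the sequence with second differences $X$ and $Y_0=Y_1=0$. Put

$$\mathcal I_M(X)=\{\mu:\ Y_k\ge\mu k\text{ for }|k|\le M\}.$$

For $M\ge1$ this is an interval of length at most $X_0^+$. Let $H$ be a bounded continuous function of finitely many coordinates. By (6), after a $y$-dependent shift of $\mu$,

$$\int_{\Omega_M}H(U)\,d\nu=\mathbb E_0\int_{\mathcal I_M(X)}H\big((Y_k-\mu k)_k\big)\,d\mu.\tag{15}$$

For fixed finite $M$, (14) allows us to pass to the limit in (15). In particular, $\nu(\Omega_M)\to\omega_M:=\mathbb E|\mathcal I_M(\tilde X)|$. As $M\to\infty$, the numbers $\omega_M$ decrease to $\omega:=\mathbb E|\mathcal I_\infty(\tilde X)|\ge1$.

Choose $M_K\to\infty$ so slowly that both $\nu(\Omega_{M_K})$ and $\nu(\Omega_{M_K/2})$ tend to $\omega$. Proposition 1 then applies to $\mathbb P_{M_K}$.

Since $\mathbb P_\infty\le\nu(\Omega_{M_K})\,\mathbb P_{M_K}$, the earlier Poisson limit is absolutely continuous with respect to the new one. By the law of large numbers their intensities agree. Letting $K\to\infty$ and then $M\to\infty$ in (15), we get

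$$\mathbb E\int_{\mathcal I_\infty(\tilde X)}H\big((Y_k-\mu k)_k\big)\,d\mu=\omega\,\mathbb EH(\mathcal U).\tag{16}$$

This is an equality of finite measures, so it holds for every non-negative measurable $H$.

*Step 3: shifting the origin.* Let $\bar X$ be the ergodic average of $\tilde X$. Then $Y_k/k^2\to\bar X/2$ as $|k|\to\infty$. By (16), the ergodic average also exists for $\mathcal X$, and by Lemma 1.1 it equals $1/\kappa$.

On the shift-invariant event $\mathcal A=\{\bar X>0\}$, let $j(\mu)$ be the least minimizer of $Y_k-\mu k$. It is non-decreasing in $\mu$, with limits $\pm\infty$. Hence the set $\{\mu:j(\mu)<0\le j(\mu+1)\}$ has length 1. Denote the shift by $\theta$. Splitting according to $j(\mu)=-k$, and using stationarity, (16) and Lemma 1.1, we find

$$\begin{aligned}\mathbb E[H(\tilde X);\mathcal A]&=\sum_{k\ge1}\mathbb E\Big[H(\theta^k\tilde X)\,\big|\{\mu:j(\mu)=0,\ j(\mu+1)\ge k\}\big|;\ \mathcal A\Big]\\&=\omega\,\mathbb E\sum_{k=1}^{J(1)}H(\theta^k\mathcal X).\end{aligned}\tag{17}$$

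In particular, $\mathbb P(\mathcal A)=\omega\kappa>0$, and $\bar X=1/\kappa$ almost surely on $\mathcal A$.

*Step 4: $\mathcal A$ has probability 1.* On $P$ we have

$$\frac{U_k+U_{-k}}{k^2}=\frac1{k^2}\sum_{|i|<k}(k-|i|)X_i.$$

The left-hand side is concave, so its survival function is log-concave by (BM). This property is preserved by weak limits. Letting $K\to\infty$ and then $k\to\infty$, we see that $x\mapsto\mathbb P(\bar X>x)$ is log-concave.

This function is non-increasing, and by Step 3 it is a positive constant on $(0,1/\kappa)$. Log-concavity forces it to be constant on all of $(-\infty,1/\kappa)$. As $\bar X$ is finite, the constant is 1.

Thus $\omega=1/\kappa$. Formula (17) now gives (4), together with its version for joint distributions. ∎

**Proof of the Corollary.**

*Part 1.* If only $\lambda_1$ is positive, the $\mathcal X_k$ are consecutive gaps of a Poisson process, and $F_{\boldsymbol\lambda}$ is $\mathrm{Exp}(\lambda_1)$. Otherwise, with positive probability $t_1\le1$ and $m_1\ge2$. By Lemma 1.2, $\mathcal U_k-t_1k$ then vanishes at $k=0$ and $k=m_1$ and is positive in between. Hence $\mathcal X_k<0$ for some $1\le k<m_1\le J(1)$.

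*Part 2.* We show that $E$ is convex, using the midpoint argument of discrete convex analysis [16]. Put $c_i=-C_{i,i+1}$, so that $\phi^TC\phi=\sum b_i\phi_i^2+\sum c_i(\phi_i-\phi_{i+1})^2$. With $p_i=n_1+\cdots+n_i$, the dual form is

$$\mathbf n^TW\mathbf n=\min\Big\{\sum_{i=1}^K\frac{(z_i-z_{i-1})^2}{b_i}+\sum_{i=1}^{K-1}\frac{(p_i-z_i)^2}{c_i}:\ z_i\in\mathbb R,\ z_0=p_0=0,\ z_K=p_K\Big\}.$$

Eliminate $z_1,\ldots,z_{K-1}$ successively, using

$$\min_z\sum_j\alpha_j(z-x_j)^2=\frac{\sum_{j<l}\alpha_j\alpha_l(x_j-x_l)^2}{\sum_j\alpha_j}.$$

This gives $\mathbf n^TW\mathbf n=\sum_{0\le i<j\le K}\gamma_{ij}(p_j-p_i)^2$, with all $\gamma_{ij}\ge0$.

Let $p$ and $p'$ be optimal for $N-1$ and $N+1$. Both $\lfloor(p+p')/2\rfloor$ and $\lceil(p+p')/2\rceil$ have total charge $N$. Passing to them replaces $p_j-p_i$ and $p'_j-p'_i$ by two integers with the same sum which differ by at most 1. The total energy does not increase, so $\chi_N\ge0$.

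By part 1, every subsequential limit of $F_K$ is exponential. By (14), its mean is 1.

*Part 3.* Let $C_*=I-\alpha G$, where $G$ is the adjacency matrix of a star with center 0 and three leaves, and $\alpha>0$ is small. This is the pairing geometry of [6]. We have

$$v^TC_*^{-1}v=\|v\|^2+2\alpha v_0(v_1+v_2+v_3)+O(\alpha^2\|v\|^2).$$

Thus the only shortest vectors with all coordinates odd are $\pm v_*$, where $v_*=(-1,1,1,1)$. By Voronoi's criterion [17], a vector $v\notin2\mathbb Z^4$ defines a facet of the Voronoi cell if $\pm v$ are the only shortest vectors of its class modulo 2. So $v_*$ defines a facet.

Let $C$ be block diagonal, with $K/4$ star blocks close to $C_*$, chosen to have rationally independent row sums. Then $\Omega_\infty$ is the product of the cells of the blocks. Independently in each block, $\epsilon_{v_*}\le1$ with probability at least $c/K$. Since $Q(v_*)=2$, every subsequential limit has $\lambda_2>0$. ∎

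**Remark.** If $\lambda_m=0$ for $m\ge3$, the negative part of the limit has a closed form. At the odd state inside a pair one has $\mathcal X_k=-2\delta$, where $\delta$ is the distance from the pair to the nearest single level. All other $\mathcal X_k$ are positive. Since $\delta$ is exponential with parameter $2\lambda_1$,

$$F_{\boldsymbol\lambda}(x)=\frac{\lambda_2}{\lambda_1+2\lambda_2}\,e^{\lambda_1x},\qquad x<0.$$
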